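\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Eu}{E^u}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\Ecu}{E^{cu}}
\newcommand{\Hu}{H^u}
\newcommand{\Hs}{H^s}
\newcommand{\piu}{\pi^u}
\newcommand{\pis}{\pi^s}
\newcommand{\Om}{\Omega}
\newcommand{\Omin}{\Omega^{\circ}}
\newcommand{\dcs}{\partial^{cs}}
\newcommand{\inv}{^{-1}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\title{Transverse curves and systems with center-stable tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

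\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hammerlindl and Potrie which classifies
three-dimensional partially hyperbolic systems having a center-stable or
center-unstable torus. The proof studies curves transverse to the
center-stable bundle instead of surfaces tangent to it.
\end{abstract}

\maketitle

\section{Introduction}

The center bundle of a partially hyperbolic diffeomorphism need not be tangent
to a foliation, even when it has dimension one. Rodriguez Hertz, Rodriguez
Hertz, and Ures showed this with an example on the 3-torus, built around a
2-torus tangent to the center direction and to one of the strong directions
\cite{RHRHU16a}. Hammerlindl and Potrie then described all three-dimensional
systems containing such a torus: once these tori are removed, what remains is a
union of skew products over hyperbolic toral automorphisms \cite{HP19}. The
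purpose of this paper is to give a shorter proof of their theorem.

\medskip

We first fix terminology. Throughout, $M$ is a closed, connected, oriented
Riemannian 3-manifold, and $f:M\to M$ is a diffeomorphism which is
\emph{partially hyperbolic} in the pointwise sense. That is, $TM$ is the sum of
three continuous $Df$-invariant line bundles $\Es$, $\Ec$, $\Eu$, and unit
vectors $v^s,v^c,v^u$ in these bundles, based at a common point, satisfy
\[
    \|Df v^s\|<\|Df v^c\|<\|Df v^u\|
    \quad\text{and}\quad
    \|Df v^s\|<1<\|Df v^u\|.
\]
The bundles $\Es$ and $\Eu$ integrate uniquely to the stable and unstable
foliations. An embedded $C^1$ torus is a \emph{$cs$-torus} if it is tangent to
$\Ecs=\Ec\oplus\Es$, and a \emph{$cu$-torus} if it is tangent to
$\Ecu=\Ec\oplus\Eu$.

\begin{thm}[Hammerlindl--Potrie]\label{thm:main}
If $f$ has a $cs$-torus or a $cu$-torus, then the following hold.
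\begin{enumerate}
\item The $cs$-tori and $cu$-tori are finite in number and pairwise disjoint.
Call them $T_1,\ldots,T_n$.
\item The components $U_i$ of $M\setminus(T_1\cup\cdots\cup T_n)$ are
homeomorphic to $\bbT^2\times(0,1)$.
\item Some iterate $f^k$, $k\ge1$, leaves all of the $T_i$ and $U_i$ invariant.
\item Each $U_i$ admits a homeomorphism $h:U_i\to\bbT^2\times\bbR$ with
\[
    h f^k h\inv(v,s)=(A(v),\phi(v,s)),
\]
where $A$ is a hyperbolic automorphism of $\bbT^2$ and $\phi$ is continuous.
For every $v\in\bbT^2$,
\begin{enumerate}
\item $h\inv(\{v\}\times\bbR)$ is a curve tangent to $\Ec$,
\item $h\inv(W^s_A(v)\times\bbR)$ is a surface tangent to $\Ecs$, and
\item $h\inv(W^u_A(v)\times\bbR)$ is a surface tangent to $\Ecu$.
\end{enumerate}
\end{enumerate}
\end{thm}

The original statement asks only that $h$ be an embedding; our construction
makes it onto at no extra cost. Items (1)--(3) predate the classification, and
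we obtain them, as \cite{HP19} does, from \cite{Ham18} and \cite{RHRHU11}. What
is new here is the proof of item (4).

To our knowledge, the only earlier proof of that item is the original one. Both
proofs come down to showing that the fibers of the Franks semiconjugacy
$H=(\Hu,\Hs)$ are center curves. In \cite{HP19}, the level sets of $\Hu$ are
matched with the leaves of a branching foliation. This requires showing that the
leaves stay near planes, and it uses estimates of length against volume. It also
splits into cases according to the types of the boundary tori. The harder case
is deduced from the easier one by way of a cross-section theorem for the
unstable flow \cite[Theorem 2.5]{Ham18}.

We use none of these steps. Instead, consider curves which cross $\Ecs$ in a
fixed direction. Since $U_i$ contains no $cs$-torus, any two of its points are
joined by such a curve. None of these curves is a contractible loop, so the
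homology classes of the loops lie in a half-plane. Iterating $f$ turns this
coarse fact into the exact statement that $\Hu$ is monotone along the curves,
and monotonicity forces the level sets of $\Hu$ to be tangent to $\Ecs$. The
argument is the same for all types of boundary. Branching foliations enter only
through the proofs of two published results on which \cite{HP19} also rests,
Theorems~\ref{thm:BI} and~\ref{thm:Ham} below.

Several of the ideas are borrowed. Bounding the set reached by transverse curves
with closed leaves is the method of Novikov and Goodman \cite{Nov65,Goo75}. It
was related to $cu$-tori in \cite{RHRHU16b}, and Massoni carried it out for
continuous plane fields \cite[Appendix B]{Mas24}. The half-plane argument is a
version without leaves of one in \cite{BBI09}, in the spirit of \cite{Sul76}.
From \cite{HP19} we take the forward invariant set $K$ of
Section~\ref{sec:order}, the use of iteration to remove bounded errors, and the
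description of a fiber near the boundary as a graph.

Sections~\ref{sec:two} and~\ref{sec:pos} collect facts about foliations of the
torus and about transverse curves. Section~\ref{sec:cut} establishes items
(1)--(3) and states two propositions on the semiconjugacy, which are proved in
Sections~\ref{sec:order} and~\ref{sec:fibers}. Section~\ref{sec:conj}
constructs $h$.

\section{Foliations in dimension two}\label{sec:two}

This section recalls what we need about a single torus. No stable or unstable
leaf is closed, since iteration would make it arbitrarily short. A $cs$-torus is
a union of stable leaves and a $cu$-torus is a union of unstable leaves. The
classical theory of Poincar\'e and Kneser therefore applies to both; see
\cite{Kne24} and \cite[Chapter I]{HH81}.

\begin{thm}\label{thm:kneser}
A foliation of $\bbT^2$ which is tangent to a continuous line field and has no
closed leaf is topologically equivalent to the suspension of a circle
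homeomorphism with irrational rotation number. Moreover,
\begin{enumerate}
\item it is orientable;
\item it has a unique minimal set, and this set lies in the closure of every
half-leaf;
\item every closed transversal meets every half-leaf; and
\item the leaf space of its lift to $\bbR^2$ is a copy of $\bbR$ on which some
$z\in\bbZ^2$ acts by $w\mapsto w+1$.
\end{enumerate}
\end{thm}

The next result is proved in \cite[Section 2]{RHRHU16b}.

\begin{prop}\label{prop:hyp}
If $T$ is a $cs$-torus or a $cu$-torus and $f^k(T)=T$ with $k\ge1$, then $f^k$
acts hyperbolically on $\pi_1(T)$.
\end{prop}

\section{Positive curves}\label{sec:pos}

In this section, $X$ is a three-dimensional $C^1$ submanifold of $M$, possibly
with boundary, or a covering space of one. Assume $\Eu$ is oriented over $X$,
and call a tangent vector \emph{positive} if its component in $\Eu$ is positive.
A \emph{positive curve} is a piecewise $C^1$ path in $X$ whose one-sided
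derivatives are all positive. An unstable segment, traversed forwards, is an
example. Write $x\prec y$ if a positive curve runs from $x$ to $y$. This
relation is transitive.

\begin{lemma}\label{lemma:open}
The set of pairs $(x,y)$ with $x\prec y$ is open in $X\times X$.
\end{lemma}
\begin{proof}
At the initial point $x$ of a positive curve, take a chart onto a ball or a
half-ball. If $q$ is a point of the curve shortly after $x$, then the straight
segment from $x$ to $q$ is positive. So is the segment to $q$ from any point
close enough to $x$. The final point is treated in the same way.
\end{proof}

The next lemma will be used twice: first to produce tori, and later to show that
level sets are surfaces. Compare \cite[Appendix B]{Mas24}.

\begin{lemma}\label{lemma:frontier}
Suppose $X$ has no boundary and $P\subset X$ is an open set which no positive
curve leaves. Then the frontier of $P$ is an embedded $C^1$ surface tangent to
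$\Ecs$.
\end{lemma}
\begin{proof}
Take coordinates $(w,t)\in\bbR^2\times\bbR$ centered at a frontier point $q$,
with $\Ecs(q)$ horizontal and $\partial_t$ positive. Given $\ep>0$, there is a
ball around $q$ in which every straight segment with $\Delta t>\ep\|\Delta w\|$
is positive. Within this ball, the open cone $\Delta t>\ep\|\Delta w\|$ based at
any frontier point lies in $P$, and the opposite cone misses $P$. Hence every
vertical line near $q$ meets the frontier, and any two frontier points in the
ball satisfy $|\Delta t|\le\ep\|\Delta w\|$. Thus the frontier is a graph near
$q$. As $\ep$ is arbitrary, the graph is differentiable at $q$ with tangent
plane $\Ecs(q)$. This holds at every frontier point and $\Ecs$ is continuous, so
the graph is $C^1$.
\end{proof}

We also need a theorem of Burago and Ivanov \cite{BI08}.

\begin{thm}\label{thm:BI}
The manifold $M$ is irreducible, and no closed $C^1$ curve transverse to $\Ecs$
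is contractible in $M$.
\end{thm}

We recall where this comes from. On a finite cover, \cite[Key Lemma 2.2]{BI08}
provides foliations whose tangent planes are arbitrarily close to $\Ecs$. These
have no Reeb components, because the unstable foliation has no closed leaves,
and so Novikov's theory applies to them \cite[Chapter 9]{CC03}.

The corners of a positive curve can be rounded. Theorem~\ref{thm:BI} therefore
shows that $x\prec x$ is impossible when $X$ is simply connected.

\section{Cutting along the tori}\label{sec:cut}

Assume from now on that $f$ has a $cs$-torus or a $cu$-torus. Item (1) of
Theorem~\ref{thm:main} rests on the following result
\cite[Theorems 2.1 and 2.7]{Ham18}, applied to $f$ and to $f\inv$.

\begin{thm}\label{thm:Ham}
The $cs$-tori are finite in number and pairwise disjoint.
\end{thm}

It remains to see that a $cs$-torus $T$ cannot meet a $cu$-torus $S$. If it did,
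then $T\cap S$ would contain a circle transverse to the unstable foliation of
$S$. By Theorem~\ref{thm:kneser}(3), some unstable segment would have both ends
on $T$. Since $T$ is periodic, backward iteration would give arbitrarily short
such segments. This is impossible, as $T$ is compact and transverse to $\Eu$.

This proves item (1). As $f$ permutes the tori, their sides, and the components
$U_i$, some iterate $f^k$ preserves all of these, and item (3) follows.

For item (2), call an embedded torus \emph{Anosov} if a diffeomorphism of the
ambient manifold preserves it and acts hyperbolically on its fundamental group.
The following is \cite[Theorems 1.2 and 2.2]{RHRHU11}.

\begin{thm}\label{thm:anosov}
An Anosov torus in a closed orientable irreducible 3-manifold is incompressible.
If a compact connected orientable irreducible 3-manifold has non-empty boundary
consisting of incompressible tori, and it contains an Anosov torus, then it is
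$\bbT^2\times[0,1]$.
\end{thm}

The $T_i$ are Anosov by Proposition~\ref{prop:hyp}, and $M$ is irreducible.
Hence the $T_i$ are incompressible, and cutting along them gives irreducible
pieces, each of which is $\bbT^2\times[0,1]$. This proves item (2).

\medskip

For item (4), fix one piece $N$ and let $U$ be its interior. We may assume $N$
is embedded in $M$. Indeed, this fails only if $n=1$, and then we lift $f^k$ to
the double cover formed from two copies of $N$. By item (1), the lift has no
$cs$-tori or $cu$-tori besides the two copies of $T_1$.

The bundle $\Eu$ is orientable over a boundary torus of $N$. On a $cs$-torus it
is the normal bundle, and on a $cu$-torus Theorem~\ref{thm:kneser}(1) applies.
Hence $\Eu$ is orientable over $N$. The same holds for $\Es$, and then for $\Ec$
because $M$ is oriented. Orient all three. After doubling $k$, we may assume
that $f^k$ preserves these orientations and that its action $A$ on
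$\pi_1(N)=\bbZ^2$ has eigenvalues $\lam>1$ and $\lam\inv$. From here on, we
write $f$ for $f^k$.

Let $\Om=\bbR^2\times[0,1]$ be the universal cover of $N$ and let $\Omin$ be its
interior. Write $x\mapsto x+z$ for the deck transformations, and lift $f$ to
$\Om$, so that $f(x+z)=f(x)+Az$. Let $\dcs N$ and $\dcs\Om$ denote the parts of
the boundary tangent to $\Ecs$.

Choose non-zero linear maps $\piu,\pis:\bbR^2\to\bbR$ with $\piu A=\lam\piu$ and
$\pis A=\lam\inv\pis$. Both are injective on $\bbZ^2$. The semiconjugacy of
Franks \cite{Fra70} is a continuous map $H:\Om\to\bbR^2$ with
\[
    Hf=AH \quad\text{and}\quad H(x+z)=H(x)+z.
\]
Its components $\Hu=\piu H$ and $\Hs=\pis H$ are the uniform limits of
$\lam^{-m}\piu f^m$ and $\lam^{-m}\pis f^{-m}$ as $m\to+\infty$, where $\piu$
and $\pis$ act on the $\bbR^2$ coordinate of $\Om$. In particular, $H$ is
proper, $\Hu$ is constant on stable curves, and $\Hs$ is constant on unstable
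curves.

The following proposition is the heart of the proof.

\begin{prop}\label{prop:mono}
For a suitable choice of the sign of $\piu$, the function $\Hu$ is
non-decreasing along positive curves in $\Om\setminus\dcs\Om$, and strictly
increasing along every unstable segment in $\Om$.
\end{prop}

It is proved in Section~\ref{sec:order}. Applied to $f\inv$, it gives the
corresponding statements for $\Hs$. In particular, $\Hs$ is strictly monotone
along every stable segment in $\Om$.

\begin{cor}\label{cor:levels}
In $\Omin$, the level sets of $\Hu$ and $\Hs$ are $C^1$ surfaces tangent to
$\Ecs$ and $\Ecu$ respectively.
\end{cor}
\begin{proof}
No positive curve in $\Omin$ leaves the open set $\{\Hu>a\}$. By strict
monotonicity, the frontier of this set is $\{\Hu=a\}$. Apply
Lemma~\ref{lemma:frontier}, and argue in the same way for $\Hs$.
\end{proof}

The two families of surfaces are transverse. Hence each fiber
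\[
    F_v=H\inv(v)\cap\Omin
\]
is a $C^1$ one-manifold tangent to $\Ec$. Section~\ref{sec:fibers} shows that it
has the expected shape.

\begin{prop}\label{prop:fiber}
Every fiber $F_v$ is homeomorphic to $\bbR$.
\end{prop}

\section{Ordering a region}\label{sec:order}

This section proves Proposition~\ref{prop:mono}. The absence of $cs$-tori in $U$
is used only in the first lemma, where $\prec$ refers to curves in $N$.

\begin{lemma}\label{lemma:join}
Any two points $x,y\in N\setminus\dcs N$ satisfy $x\prec y$.
\end{lemma}
\begin{proof}
Suppose first that $x$ and $y$ lie on the same $cu$-torus. Choose points
$q\prec q'$ on one leaf of the minimal set of its unstable foliation. By
Theorem~\ref{thm:kneser}(2), the forward half-leaf from $x$ passes arbitrarily
close to $q$, and the backward half-leaf from $y$ passes arbitrarily close to
$q'$. Lemma~\ref{lemma:open} then gives $x\prec y$.

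In general, let $P=\{q\in N:x\prec q\}$. This set is open in $N$ and meets
$N\setminus\dcs N$. If its closure meets a $cu$-torus, then $P$ contains that
torus, by the first case and Lemma~\ref{lemma:open}. So the frontier of $P$ in
$N$ misses the $cu$-tori.

Form an open set $X\subset M$ from $U\cup\dcs N$ by attaching a thin open collar
outside each component of $\dcs N$. Let $P'$ be the union of $P\cap X$ and the
collars at those components where $\Eu$ points out of $N$. Positive curves cross
a $cs$-torus in one direction only, so $P'$ is open and no positive curve in $X$
leaves it. Its frontier in $X$ lies in $N$ and stays away from the $cu$-tori,
and is therefore compact.

By Lemma~\ref{lemma:frontier}, this frontier is a union of closed surfaces
tangent to $\Ecs$. They are orientable and carry the line field $\Es$, so they
are $cs$-tori, and hence they miss $U$. Thus $P$ has no frontier in the
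connected set $N\setminus\dcs N$, and so it contains this set.
\end{proof}

For the rest of the section, $\prec$ refers to curves in $\Om$. It is invariant
under $f^{\pm1}$ and $\bbZ^2$, and $x\prec x$ never holds.

Let $K$ be the set of midpoints of unstable segments of length two in $\Om$.
This set is closed, $\bbZ^2$-invariant, and disjoint from $\dcs\Om$. Since $f$
expands unstable segments, $f(K)\subset K$, and the forward orbit of every point
of $\Om\setminus\dcs\Om$ enters $K$. The set
\[
    \Lambda=\bigcap_{m\ge0}f^m(K)
\]
is non-empty by compactness of $N$. It is the union of the complete unstable
leaves contained in $\Om$, and it is invariant under $f^{\pm1}$ and $\bbZ^2$.

\begin{lemma}\label{lemma:return}
Every long enough unstable segment $J\subset\Om$ contains points $x$, $y^-$,
$y^+$ such that $y^-\prec x+z\prec y^+$ for some non-zero $z\in\bbZ^2$.
\end{lemma}
\begin{proof}
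For $y\in K$, let $y^-\prec y\prec y^+$ be the ends and midpoint of the unstable
segment of length two centered at $y$. By Lemma~\ref{lemma:open} and compactness
of $K/\bbZ^2$, there is $\delta>0$ such that $y^-\prec q\prec y^+$ whenever
$d(q,y)<\delta$.

Mark points along $J$ at intervals of length two, keeping away from its ends. If
$J$ is long, then two marked points, $x$ and a later point $y$, are
$\delta$-close in $N$. So $d(x+z,y)<\delta$ for some $z\in\bbZ^2$, and
$x\prec y^-\prec x+z\prec y^+$. In particular, $z\ne0$.
\end{proof}

\begin{lemma}\label{lemma:coarse}
There are a non-zero linear map $\pi:\bbR^2\to\bbR$ and a constant $C$ such that
$\pi H(y)-\pi H(x)\ge-C$ whenever $x,y\in K$ and $x\prec y$.
\end{lemma}
\begin{proof}
Fix $o\in\Omin$ and let $\Sigma=\{z\in\bbZ^2:o\prec o+z\}$. This set is closed
under addition and does not contain $0$. Neither does its convex hull.
Otherwise, $0$ would be a convex combination of affinely independent elements of
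$\Sigma$; the coefficients would be rational, and clearing denominators would
give $0\in\Sigma$. Hence some non-zero linear map $\pi$ is non-negative on
$\Sigma$.

By Lemma~\ref{lemma:join}, for each $x\in K$ there are $z^\pm_x\in\bbZ^2$ with
\[
    o+z^-_x\prec x\prec o+z^+_x .
\]
The same translations work for points near $x$, and $K/\bbZ^2$ is compact. We
may therefore choose them so that $|\pi(z^\pm_x)-\pi H(x)|\le C/2$, with $C$
independent of $x$. If $x\prec y$, then $z^+_y-z^-_x\in\Sigma$, and so
$\pi(z^+_y)\ge\pi(z^-_x)$. The inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Write $\pi=\alpha\piu+\beta\pis$. If $x\prec y$, and $f^m(x)$ and $f^m(y)$ lie
in $K$, then Lemma~\ref{lemma:coarse} gives
\begin{equation}\label{eq:scale}
    \alpha\lam^m\bigl(\Hu(y)-\Hu(x)\bigr)
    +\beta\lam^{-m}\bigl(\Hs(y)-\Hs(x)\bigr)\ge-C.
\end{equation}

Suppose $\alpha=0$, so that $\beta\ne0$. For $x\prec y$ in $\Lambda$, we may let
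$m\to-\infty$ in \eqref{eq:scale} to get $\beta\Hs(x)\le\beta\Hs(y)$. Apply
Lemma~\ref{lemma:return} to a long unstable segment $J\subset\Lambda$. Since
$\Hs$ is constant on $J$, the relations $y^-\prec x+z\prec y^+$ force
$\Hs(x+z)=\Hs(x)$. Then $\pis(z)=0$, which is impossible for $z\ne0$.

Thus $\alpha\ne0$, and we choose the sign of $\piu$ so that $\alpha>0$. For
$x\prec y$ in $\Om\setminus\dcs\Om$, letting $m\to+\infty$ in \eqref{eq:scale}
gives $\Hu(x)\le\Hu(y)$. This is the first assertion.

An unstable segment in $\Om$ can meet $\dcs\Om$ only at its ends. For the second
assertion, it is therefore enough to show that $\Hu$ is not constant on any
unstable segment $J\subset\Om\setminus\dcs\Om$. If it were, it would be constant
on the long segments $f^m(J)$. Lemma~\ref{lemma:return} and the first assertion
would then give $\piu(z)=0$ for some $z\ne0$, which is again impossible.
\end{proof}

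\section{Center curves}\label{sec:fibers}

This section proves Proposition~\ref{prop:fiber}. We first count the ends of a
fiber and then rule out circles.

\begin{lemma}\label{lemma:collar}
Each component $S$ of $\partial\Om$ has arbitrarily thin closed
$\bbZ^2$-invariant collars $B$ such that, for every $v$, the set $F_v\cap B$ is
homeomorphic to $[0,1)$ and meets the interior of $B$.
\end{lemma}
\begin{proof}
Up to inverting $f$, assume $S$ is tangent to $\Ecs$. Up to reversing both $\Eu$
and $\piu$, assume $\Eu$ points into $\Om$ along $S$.

Let $w\in\bbR$ index the stable leaves in $S$, with $z$ as in
Theorem~\ref{thm:kneser}(4). Replacing $(w,z)$ by $(-w,-z)$ if necessary, assume
$\piu(z)>0$. On $S$ we have $\Hu=\eta(w)$ for a continuous function $\eta$ with
$\eta(w+1)=\eta(w)+\piu(z)$. Hence $\eta$ is onto, and there is a constant $C'$
such that $\eta(w')-\eta(w)\ge-C'$ whenever $w<w'$. The homeomorphism $g$ which
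$f$ induces on the leaf space satisfies $\eta g=\lam\eta$, and so it is
increasing. For $w<w'$ and all $m$, this gives
\[
    \lam^m\bigl(\eta(w')-\eta(w)\bigr)=\eta(g^mw')-\eta(g^mw)\ge-C'.
\]
Thus $\eta$ is non-decreasing.

The function $\Hs$ is strictly monotone on each stable leaf in $S$. By
compactness, it changes by a definite amount over each segment of length one, so
it maps the leaf onto $\bbR$. By invariance of domain, $w$ and $b=\Hs$ are
global coordinates on $S$.

Short unstable segments issuing from $S$ form a collar. By
Proposition~\ref{prop:mono}, we may parameterize each of them by the increase
$r$ of $\Hu$. For any small $\ep>0$, this gives a collar $B$ with coordinates
$(w,b,r)\in\bbR^2\times[0,\ep]$ in which
\[
    \Hu=\eta(w)+r \quad\text{and}\quad \Hs=b.
\]
Let $a=\piu(v)$. Inside the slice $b=\pis(v)$, the set $F_v\cap B$ is the graph
of $r=a-\eta(w)$ over $\{w:a-\ep\le\eta(w)<a\}$. As $\eta$ is continuous,
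non-decreasing, and onto, this domain is a half-open interval on which $r$ takes
every value in $(0,\ep]$.
\end{proof}

Choose a complete Riemannian metric on $U$, lift it to $\Omin$, and let $\xi$ be
the unit vector field orienting $\Ec$. The fibers are closed one-dimensional
submanifolds of $\Omin$. So through each point $x$ there is exactly one complete
integral curve $t\mapsto\psi_t(x)$ of $\xi$ on which $H$ is constant. A limit of
such curves is again such a curve, and so the Arzel\`a--Ascoli theorem shows
that $\psi$ is a continuous flow. Its orbits are the components of the fibers.

\begin{lemma}\label{lemma:section}
Every $x\in\Omin$ lies in the image of a continuous map $\sigma:V\to\Omin$,
where $V\subset\bbR^2$ is open and $H\sigma(v)=v$. The map
$\Psi(v,t)=\psi_t\sigma(v)$ is a local homeomorphism from $V\times\bbR$ to
$\Omin$.
\end{lemma}
\begin{proof}
Take a short open unstable segment through $x$, and short open stable segments
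through its points. Together they form a continuously parameterized disk. The
function $\Hu$ distinguishes the stable segments, and $\Hs$ is injective on each
one. By invariance of domain, $H$ maps the disk homeomorphically onto an open
set $V$. Let $\sigma$ be the inverse.

The map $\Psi$ is locally injective, since $H\Psi(v,t)=v$ and $\xi$ is
continuous and non-zero. Invariance of domain applies again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
Take disjoint collars $B_0$ and $B_1$ of the two boundary components, as in
Lemma~\ref{lemma:collar}. Since $H$ is proper, the one-manifold $F_v$ is the
union of a compact set and the two closed rays $F_v\cap B_0$ and $F_v\cap B_1$.
It therefore has exactly two ends. So exactly one of its components is a line,
this line contains both rays, and any other component is a circle.

Let $Z$ be the set of periodic points of $\psi$. We must show that $Z$ is empty.
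Its complement consists of the orbits which meet the interior of $B_0$, and so
is open and non-empty. As $\Omin$ is connected, it suffices to show that $Z$ is
open.

Suppose $\psi_\tau(x)=x$ with $\tau>0$, and take $\Psi$ as in
Lemma~\ref{lemma:section}. For $v$ near $H(x)$, the point $\Psi(v,\tau)$ is near
$x$, and so it lies in the open set $\Psi(V\times(-\tau,\tau))$. Applying $H$
shows that it equals $\Psi(v,t)$ for some $t<\tau$. Hence $\sigma(v)$ is
periodic. The orbits of these points fill a neighbourhood of $x$.
\end{proof}

\section{Building the conjugacy}\label{sec:conj}

\begin{proof}[Proof of item (4) of Theorem~\ref{thm:main}]
The flow $\psi$ descends to $U$, and $H$ descends to a map $H:U\to\bbT^2$ with
$Hf=AH$. Each $F_v$ is disjoint from its translates, so it projects bijectively
onto a fiber of this map. By Proposition~\ref{prop:fiber}, every such fiber is a
single non-periodic orbit.

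By Lemma~\ref{lemma:section}, $\bbT^2$ is covered by finitely many open sets
$V_j$ carrying continuous sections $\sigma_j$ of $H$. The map
$(v,t)\mapsto\psi_t\sigma_j(v)$ is a bijective local homeomorphism from
$V_j\times\bbR$ to $H\inv(V_j)$. Let $p_j$ be the second coordinate of its
inverse. Take a partition of unity $\{\rho_j\}$ subordinate to $\{V_j\}$ and
define
\[
    p(x)=\sum_j\rho_j(H(x))\,p_j(x).
\]
Then $p$ is continuous and $p(\psi_t(x))=p(x)+t$. Hence $h=(H,p)$ is a
continuous bijection from $U$ to $\bbT^2\times\bbR$, and it is a homeomorphism
by invariance of domain. The relation $Hf=AH$ gives the required form of
$hfh\inv$, with $\phi=pfh\inv$.

The set $h\inv(\{v\}\times\bbR)$ is a fiber of $H$, which proves (a). The set
$h\inv(W^s_A(v)\times\bbR)$ is the projection of a level set of $\Hu$ in
$\Omin$. That level set is tangent to $\Ecs$ by Corollary~\ref{cor:levels}. It
is a plane, since a lift of $h$ maps it onto the product of a line with $\bbR$,
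and it is disjoint from its translates because $\piu$ is injective on $\bbZ^2$.
Its projection is therefore an injectively immersed plane tangent to $\Ecs$.
This proves (b), and the same argument with $\Hs$ proves (c).
\end{proof}

\begin{remark}
The embedding in \cite{HP19} has constant speed along center curves in the
metric of $M$, which is why its image can have a ragged boundary. To obtain an
embedding of that kind, replace $p(x)$ by the signed length in $M$ of the arc of
the fiber running from $p\inv(0)$ to $x$.
\end{remark}

\end{document}
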